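# Exact current mean values in integrable spin chains: a model independent proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized Hydrodynamics rests on a quasi-classical formula for the mean currents of the conserved charges. Its exact finite volume version has been derived model by model, and it was conjectured to hold for every Bethe Ansatz solution. We prove it, at any particle density, for all spin chains with finite range charges whose Hamiltonian is solved by the standard coordinate Bethe Ansatz, nested or not. The proof needs neither a Lax operator nor a non-degenerate spectrum. It extends to higher orders and gives sum rules for the off-diagonal matrix elements. For chains without a reference state we show that the mean currents follow from the spectrum of the ordinary inhomogeneous chain, for every regular $R$-matrix. This determines the currents of the XYZ chain of odd length.

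---

*Introduction.*— One dimensional integrable systems have infinitely many conservation laws, and out of equilibrium they behave very differently from generic matter. Their large scale transport is captured by Generalized Hydrodynamics (GHD) [1,2], which consists of one continuity equation for each charge. To close these equations one needs the mean currents in the stationary states. GHD takes them to be

$$J=\int d\lambda\,\rho(\lambda)\,v_{\rm eff}(\lambda)\,h(\lambda).\tag{1}$$

Thus particles of rapidity $\lambda$ and density $\rho(\lambda)$ carry the charge $h(\lambda)$ with a velocity that is renormalized by their collisions.

Behind (1) stands an exact statement about finite systems. It was found in [3] that, in a Bethe state of the XXZ chain, the current of a charge $Q_\alpha$ under the evolution generated by $Q_\beta$ has the mean value

$$\langle J_{\alpha,\beta}\rangle=\mathbf h'_\beta\cdot G^{-1}\cdot\mathbf h_\alpha .\tag{2}$$

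Here $G$ is the Gaudin matrix, and the vectors contain the one-particle eigenvalues and their rapidity derivatives.

The proof in [3] uses a form factor expansion, which must be established for each model. In [4] the currents were identified with the leading terms of the long range deformations of [5], and the asymptotic Bethe Ansatz then gave (2) for the $SU(3)$ chain. The algebraic construction of [6] applies to every regular $R$-matrix, but it leads to an enlarged chain whose spectrum has to be found case by case. This was done for the XXZ chain [6] and for the XYZ chain of even length [7]. Most recently (2) was recovered for the XXZ chain within a theory of closed forms [8], with the extension to other models left open. The review [9] conjectures that (2) is exact whenever the Bethe equations are exact, nested systems included. Applications rely on this conjecture [10].

In this Letter we prove the conjecture for spin chains with the standard form of the Bethe wave function. As in [4,6], we view the current as the response to a momentum dependent twist. The new step is to construct the twisted eigenvectors on a finite ring, from the untwisted wave function alone. We then turn to chains without a reference state, and remove the enlarged chain from the method of [6].

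*Charges and currents.*— Each site carries a space $V=\oplus_{n\ge0}V_n$ graded by the particle number. The $V_n$ are finite dimensional, and $V_0$ is spanned by the empty state $|0\rangle$. We consider commuting, translation invariant charges $Q_\alpha=\sum_xq_\alpha(x)$, one of which is the Hamiltonian $H$. The density $q_\alpha(x)$ acts on the sites $x,\dots,x+r_\alpha-1$, conserves the particle number, and annihilates the empty state.

We start on the infinite line. There the operators act on arbitrary functions of configurations with finitely many particles, and all sums below are finite on each configuration. The currents are defined by

$$i[Q_\beta,q_\alpha(x)]=J_{\alpha,\beta}(x)-J_{\alpha,\beta}(x+1),\tag{3}$$

with zero mean value in the empty state. Fix $\alpha$ and $\beta$, and write $r=r_\beta$, which we may take to be at least 2. Summing (3) gives

$$J\equiv J_{\alpha,\beta}(1)=i[Q_\beta,X],\qquad X=\sum_{x\ge1}q_\alpha(x).\tag{4}$$

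This operator acts trivially to the left of the site $2-r$. It also equals $-i[Q_\beta,Q_\alpha-X]$, so it acts trivially to the right of the site $r+r_\alpha-2$.

Put $J^{(1)}=J$ and $J^{(n+1)}=-i[X,J^{(n)}]$. For any order $k\ge1$ we have

$$e^{-i\varepsilon X}Q_\beta\,e^{i\varepsilon X}=Q_\beta+\mathcal J+O(\varepsilon^{k+1}),\qquad \mathcal J=\sum_{n=1}^k\frac{\varepsilon^n}{n!}J^{(n)}.\tag{5}$$

Each further commutator moves the right end of the support by $r_\alpha-1$. Hence the defect $\mathcal J$ lives on the interval $[2-r,\,m+r-1]$, where $m=k(r_\alpha-1)$. Our only condition on the length $L$ of the ring is that this interval fits on it:

$$L\ge m+2r-2.\tag{6}$$

The number of particles does not appear in this condition.

*Bethe states.*— We write the coordinate Bethe Ansatz in matrix product form, following [11]. To the rapidities $\lambda_1,\dots,\lambda_N$ we attach Zamolodchikov–Faddeev generators $Z_j^c$ [12], where $c$ labels the flavours of a particle. For $j\ne l$ they obey

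$$Z_j^cZ_l^d=\sum_{c',d'}S^{cd}_{c'd'}(\lambda_j,\lambda_l)\,Z_l^{d'}Z_j^{c'},$$

and a word vanishes if it contains some $j$ twice. The scattering matrix satisfies $S_{12}S_{21}=1$ and the factorization equation, so the words with increasing $j$ form a basis.

For a function $g(\lambda)$, let $D_g$ multiply each word by the sum of $g(\lambda_j)$ over its letters. Then $D_g$ obeys the Leibniz rule, and $e^{D_g}$ preserves products.

A single site is described by the algebra valued vector

$$A=|0\rangle+\sum_{n\ge1}\ \sum_{j_1<\dots<j_n}\ \sum_{c_1,\dots,c_n}Z_{j_1}^{c_1}\cdots Z_{j_n}^{c_n}\,|\varphi_{c_1\dots c_n}(\lambda_{j_1},\dots,\lambda_{j_n})\rangle,\tag{7}$$

where the vectors $|\varphi\rangle\in V_n$ depend on the model. On site $x$ we place $A_x=e^{ixD_p}A$, with $p(\lambda)$ the momentum. We write $W_{[a,b]}=A_a\cdots A_b$, multiplying the generators in this order and tensoring the spin states. The product over the whole line is denoted by $W$.

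We assume that $H$ is solved by the coordinate Bethe Ansatz, in the following sense.

(i) For arbitrary rapidities the Schrödinger equation holds on the line,

$$HW=D_eW,\tag{8}$$

with a dispersion $e(\lambda)$ for which $de/dp$ is not constant.

(ii) The amplitudes are given by a linear functional $f$ on the words that contain every $j$ once. It depends analytically on roots $u_1,\dots,u_M$, of which the first $N$ are the rapidities and the others are auxiliary. There are phases $\Phi_1(u),\dots,\Phi_M(u)$ such that

$$e^{ip(\lambda_j)L}f[wZ_j^c]=e^{i\Phi_j}f[Z_j^cw],\qquad j\le N,\tag{9}$$

for all words $w$, whenever the auxiliary equations $\Phi_l\in2\pi\mathbb Z$, $l>N$, hold.

For scalar scattering (ii) is automatic, with $M=N$. In nested models it is the usual diagonalization of the operators that carry one particle around the ring [13]. For hard core particles $f[W]$ is the familiar wave function

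$$\sum_{P\in S_N} f[Z^{c_1}_{P_1}\cdots Z^{c_N}_{P_N}]\;e^{i\sum_jp(\lambda_{P_j})x_j}.$$

The Bethe equations are $\Phi_j=2\pi I_j$ for all $j$, with integers $I_j$, and the Bethe vector is $\Psi=f[W_{[1,L]}]$. We consider regular solutions. This means that all the above functions are analytic at the solution, that $\Psi\ne0$, and that $G_{jl}=\partial\Phi_j/\partial u_l$ is invertible. The roots may be complex.

The higher charges need no separate solution. Suppose that $Q_\alpha$ acts on the one-particle waves as a number $h_\alpha(\lambda)$. This is automatic if $V_1$ is one dimensional, or irreducible under a symmetry of the charges. Then (8) implies

$$Q_\alpha W=D_\alpha W,\qquad D_\alpha\equiv D_{h_\alpha},\tag{10}$$

as we prove in Sec. I of the Supplemental Materials. We take both $Q_\alpha$ and $Q_\beta$ to be of this kind.

*Cutting and gluing.*— Two local identities follow from (10). We state them for any charge $Q$ of range $r$ with $QW=DW$. They play the role of the cancellation mechanism in matrix product solutions of stochastic models [14].

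Let $Q_{[a,b]}$ be the sum of the densities contained in $[a,b]$. Let $C_b$ be the sum of those that contain both $b$ and $b+1$. Define

$$B_a^-=\langle0|_{[a-r+1,\,a-1]}\,C_{a-1}W_{[a-r+1,\,a+r-2]},\qquad B_b^+=\langle0|_{[b+1,\,b+r-1]}\,C_bW_{[b-r+2,\,b+r-1]}.\tag{11}$$

These are algebra valued vectors on the first and on the last $r-1$ sites of $[a,b]$. For $r=1$ they vanish.

Take a segment of at least $r-1$ sites, and project $QW=DW$ onto the empty state outside it. The densities lying outside give zero, and no density crosses both ends. We obtain the cutting identity

$$(D-Q_{[a,b]})W_{[a,b]}=B_a^-\,W_{[a+r-1,\,b]}+W_{[a,\,b-r+1]}\,B_b^+.\tag{12}$$

For $b=\infty$ the last term is absent.

Now let $W_1=W_{[b-r+2,\,b]}$ and $W_2=W_{[b+1,\,b+r-1]}$. Applied to the two short segments and to their union, (12) reads

$$DW_1=B^-_{b-r+2}+B^+_b,\qquad DW_2=B^-_{b+1}+B^+_{b+r-1},$$

$$(D-C_b)W_1W_2=B^-_{b-r+2}W_2+W_1B^+_{b+r-1}.$$

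The Leibniz rule then gives the gluing identity

$$C_bW_1W_2=B_b^+W_2+W_1B^-_{b+1}.\tag{13}$$

*Twisted states.*— In this section and the next we drop terms of order $\varepsilon^{k+1}$. A tilde denotes the twist, $\tilde Y=e^{-i\varepsilon D_\alpha}Y$. Consider the vector $W^\varepsilon=e^{-i\varepsilon X}W$. By (5) and (10) it satisfies

$$(Q_\beta+\mathcal J)W^\varepsilon=D_\beta W^\varepsilon.\tag{14}$$

We claim that $W^\varepsilon$ is again a product, apart from one finite block. Let $y$ be any algebra valued vector on the sites $[1,n]$, with $n\ge0$. Then

$$(X-D_\alpha)\,yW_{[n+1,\infty)}=y'\,W_{[n+r_\alpha,\infty)}$$

for some $y'$ on $[1,n+r_\alpha-1]$. Indeed, the densities that start in $[1,n]$ do not reach beyond $n+r_\alpha-1$, and the term with $D_\alpha y$ has the required form. What remains is $y\,(Q_{\alpha,[n+1,\infty)}-D_\alpha)W_{[n+1,\infty)}$, which has this form by (12) for $Q_\alpha$.

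The operators $X$ and $D_\alpha$ commute, so $e^{-i\varepsilon X}=e^{-i\varepsilon D_\alpha}e^{-i\varepsilon(X-D_\alpha)}$. Applying the above step at most $k$ times to $W_{[1,\infty)}$, we find

$$W^\varepsilon=W_{(-\infty,0]}\;z\;\tilde W_{[m+1,\infty)}.\tag{15}$$

Here $z$ lives on $[1,m]$ and reduces to $W_{[1,m]}$ at $\varepsilon=0$. Its explicit form will not be needed.

*Finite volume.*— From now on $C$ and $B^\pm$ refer to $Q_\beta$. Choose the segment with $a=2-r$ and $b=a+L-1$. By (6) it contains the support of $\mathcal J$, and its last $r-1$ sites lie to the right of $z$. The part of (15) inside the segment is therefore $Y_1Y_2Y_3$, where

$$Y_1=W_{[a,0]},\qquad Y_2=z\,\tilde W_{[m+1,\,b-r+1]},\qquad Y_3=\tilde W_{[b-r+2,\,b]}.$$

Project (14) onto the empty state outside the segment. The densities crossing the left end meet only untwisted factors, and those crossing the right end meet only twisted ones. As in (12) we get

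$$(D_\beta-Q_{\beta,[a,b]}-\mathcal J)\,Y_1Y_2Y_3=B_a^-Y_2Y_3+Y_1Y_2\tilde B_b^+.\tag{16}$$

So far the rapidities were arbitrary. We now choose the roots $u(\varepsilon)$ to solve the twisted Bethe equations

$$\Phi_j(u)-\varepsilon\,(\mathbf h_\alpha)_j=2\pi I_j,\tag{17}$$

where $(\mathbf h_\alpha)_j=h_\alpha(\lambda_j)$ for $j\le N$, and zero for the auxiliary roots. Since $G$ is invertible, the given solution extends analytically to small $\varepsilon$. Moving the letters one at a time with (9), we see that $f$ becomes a twisted trace:

$$f[vw]=f[w\,\gamma(v)],\qquad\gamma=e^{iLD_p-i\varepsilon D_\alpha}.\tag{18}$$

Close the segment into a ring by identifying $x+L$ with $x$, and define $\Psi^\varepsilon=f[Y_1Y_2Y_3]$. At $\varepsilon=0$ this equals $\Psi$, by (18). The charge on the ring is $Q_{\beta,[a,b]}+C_b$, where $C_b$ acts on the sites of $Y_3$ and $Y_1$.

We have $Y_3=\tilde W_1$, $\gamma(Y_1)=\tilde W_2$ and $\gamma(B_a^-)=\tilde B^-_{b+1}$. We move $Y_1$ to the end with (18), apply the twisted version of (13), and move back:

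$$\begin{aligned}C_b\Psi^\varepsilon&=f[Y_2\,C_b\tilde W_1\tilde W_2]=f[Y_2\tilde B_b^+\tilde W_2]+f[Y_2\tilde W_1\tilde B^-_{b+1}]\\&=f[Y_1Y_2\tilde B_b^+]+f[B_a^-Y_2Y_3].\end{aligned}\tag{19}$$

These are exactly the two boundary terms of (16). Applying $f$ to (16), we obtain on the ring

$$(Q_\beta+\mathcal J)\Psi^\varepsilon=E_\beta(\varepsilon)\Psi^\varepsilon+O(\varepsilon^{k+1}),\qquad E_\beta(\varepsilon)=\sum_{j=1}^Nh_\beta(\lambda_j(\varepsilon)).\tag{20}$$

Thus the twisted Bethe equations are exact to every order at which the defect fits on the ring, however densely the ring is filled.

*Mean values.*— Take $k=1$, and let a dot denote $d/d\varepsilon$ at $\varepsilon=0$. Equation (17) gives $G\dot u=\mathbf h_\alpha$. Hence $\dot E_\beta=\mathbf h'_\beta\cdot G^{-1}\cdot\mathbf h_\alpha$, where $\mathbf h'_\beta$ has the entries $h'_\beta(\lambda_j)$ and zeros for the auxiliary roots. The first order of (20) is

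$$(Q_\beta-E_\beta)\dot\Psi+J\Psi=\dot E_\beta\Psi.$$

Let $Q_\beta$ be Hermitian, and let $\Pi$ project onto its eigenspace with eigenvalue $E_\beta$. The site at which the current is taken plays no role. We conclude that for every regular Bethe state

$$\Pi\,J_{\alpha,\beta}(x)\,\Psi=\big(\mathbf h'_\beta\cdot G^{-1}\cdot\mathbf h_\alpha\big)\,\Psi,\qquad L\ge r_\alpha+2r_\beta-3.\tag{21}$$

This is our first main result. Its scalar product with $\Psi$ is the conjectured formula (2). It also shows that $\Psi$ is an eigenvector of the time averaged current, even inside a degenerate level. For non-Hermitian charges (2) holds with any left eigenvector that has the same eigenvalue and unit overlap with $\Psi$.

Conserved flavour numbers can also serve as $Q_\alpha$. Then $D_\alpha$ counts the flavours, $\gamma$ is an ordinary diagonal twist, and the derivation is unchanged. The twist shifts the nested Bethe equations by constants, which form the vector $\mathbf h_\alpha$.

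The higher orders of (20) constrain the off-diagonal matrix elements. Take $k=2$, Hermitian densities and a normalized $\Psi$. By (21), the component of $\dot\Psi$ inside the level drops out of the scalar product of the second order equation with $\Psi$. What is left is

$$\sum_{E'\ne E_\beta}\frac{|\langle\Psi'|J|\Psi\rangle|^2}{E_\beta-E'}=\frac12\ddot E_\beta-\frac12\langle\Psi|J^{(2)}|\Psi\rangle,\tag{22}$$

where $\Psi'$ runs over an orthonormal eigenbasis of $Q_\beta$, with eigenvalues $E'$. This extends Kohn's formula [15] to all generalized currents, with $\ddot E_\beta$ computed from (17).

*Examples.*— The known wave functions of the following models satisfy (i) and (ii):

- The XXZ chain, the $SU(n)$ chains [16] and the supersymmetric $t$–$J$ model [17]. Here $A=|0\rangle+\sum_{j,c}Z_j^c|c\rangle$.
- The integrable spin-$s$ chains [18]. Here $A=\sum_n\binom{2s}{n}^{1/2}(\sum_jZ_j)^n|n\rangle$.
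- The three-state chains classified in [19], including the Izergin–Korepin model. The amplitude for double occupation enters through the term $n=2$ of (7).
- The Hubbard model [20]. Here $A=\exp(\sum_{j,c}Z_j^c\psi_c^\dagger)|0\rangle$, with electron creation operators $\psi_c^\dagger$.

For fermions the Jordan–Wigner transformation produces a boundary sign $(-1)^{N-1}$. Like a magnetic flux, it multiplies $e^{ipL}$ in (9) and in $\gamma$ by the same constant, and changes nothing else.

As an illustration take the Hubbard model with coupling $U$, momenta $p_j$ and spin rapidities $\mu_l$. With $\vartheta(x)=2\arctan(4x/U)$ the phases are, up to constants,

$$\Phi_j=p_jL+\sum_l\vartheta(\sin p_j-\mu_l),\qquad\Phi_{N+l}=\sum_j\vartheta(\mu_l-\sin p_j)-\sum_{l'}\vartheta\Big(\frac{\mu_l-\mu_{l'}}2\Big).$$

Since $e(p)=-2\cos p$, the energy current for $L\ge3$ has the mean value

$$\langle J_{H,H}\rangle=-4\sum_{j,j'=1}^N\sin p_j\,(G^{-1})_{jj'}\cos p_{j'}.\tag{23}$$

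For a higher charge only its one-particle eigenvalue has to be supplied.

*Transfer matrices.*— Chains without a reference state require a different realization of the twist. Let $R(\mu,\nu)$ be a solution of the Yang–Baxter equation, analytic near the origin. As in [6], assume that $R(\mu,\mu)$ is the permutation and that $R_{12}(\mu,\nu)R_{21}(\nu,\mu)=1$. Define

$$t(\nu)={\rm Tr}_a\,R_{aL}(\nu,\xi_L)\cdots R_{a1}(\nu,\xi_1),\qquad Q_\beta=-i\,\partial_\nu^{\beta-1}\log t(\nu)\big|_{\nu=0}.$$

At $\xi=0$ these are the local charges. Let $J_{\alpha,\beta}$ be their currents as constructed in [6], with $\alpha+\beta\le L$.

For the Heisenberg chain it is known that inhomogeneities imitate long range deformations [5,21]. We use this idea to isolate a single current. Put $n=\alpha-1$ and place $n$ inhomogeneities on a regular polygon:

$$\xi_x=s\,e^{2\pi ix/n}\quad(1\le x\le n),\qquad\xi_x=0\quad(x>n),\qquad\varepsilon=\frac{s^n}{(n-1)!}.\tag{24}$$

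Denote the resulting charges by $Q_\beta(s)$. In Sec. II of the Supplemental Materials we construct an analytic operator $\mathcal U(s)$, independent of $\beta$ and with $\mathcal U(0)=1$, such that

$$\mathcal U^{-1}Q_\beta(s)\,\mathcal U=Q_\beta+\varepsilon J_{\alpha,\beta}(1)+O(s^{n+1}).\tag{25}$$

This operator identity is our second main result, and it holds for every $R$-matrix of the above class.

Let an eigenvector of $Q_\beta(s)$, with eigenvalue $E_\beta(s)$, tend to $\Psi$ as $s\to0$. Take the matrix element of (25) between the transformed eigenvector and the left eigenvector $\langle\Psi|$, normalized by $\langle\Psi|\Psi\rangle=1$. This gives

$$\langle\Psi|J_{\alpha,\beta}|\Psi\rangle=\lim_{s\to0}\frac{E_\beta(s)-E_\beta}{\varepsilon}.\tag{26}$$

The two extra sites and the transposed $R$-matrix of [6] are no longer needed. Any solution of the ordinary inhomogeneous chain yields the mean currents.

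*XYZ chain.*— We apply (26) to the periodic XYZ chain of odd length, where the generalized algebraic Bethe Ansatz used in [7] is not available. Let $\theta_1\equiv\theta,\dots,\theta_4$ be the Jacobi theta functions with quasi-periods $1$ and $\tau$, and take

$$R(u)=\sum_{c=0}^3\frac{\theta_{c+1}(u+\eta/2)}{2\,\theta_{c+1}(\eta/2)}\,\sigma^c\otimes\sigma^c.\tag{27}$$

We choose $\tau$ and $\eta$ imaginary, so that the homogeneous transfer matrices are normal, and we take $\eta$ generic. The charges are defined from $R(u)\theta(\eta)/\theta(u+\eta)$, which has the normalization required above.

Let $\Lambda(u)$ be an eigenvalue of the transfer matrix built from (27), and put $\phi(u)=\prod_x[\theta(u-\xi_x)/\theta(\eta)]$. When $\sum_x\xi_x=0$, the function $\Lambda$ belongs to the $L$ dimensional space $\mathcal T$ of entire functions with the quasi-periodicity of $\theta(u+\eta/2)^L$. The inversion relation [22,23] states that

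$$F(u)=\Lambda(u)\Lambda(u-\eta)-\phi(u+\eta)\phi(u-\eta)\tag{28}$$

vanishes at the points $\xi_x$, counted with multiplicity.

For odd $L$ the global spin flips anticommute, so every level is at least a doublet. Consider a level of the homogeneous chain that is exactly a doublet. The case $\alpha=2$ is settled by the boost relation [4], so let $\alpha\ge3$ and $g(u)=(-\partial_u)^{\alpha-1}\log\theta(u)$. In Sec. III of the Supplemental Materials we prove that there is exactly one $y\in\mathcal T$ with

$$\begin{aligned}y(u)\Lambda(u-\eta)+\Lambda(u)y(u-\eta)={}&[g(u+\eta)+g(u-\eta)]\,\phi(u+\eta)\phi(u-\eta)\\&+g(u)F(u)+O(u^L),\end{aligned}\tag{29}$$

and that every state of the doublet has the mean currents

$$\langle J_{\alpha,\beta}\rangle=-i\,\partial_\nu^{\beta-1}\Big[\frac{y(\nu)}{\Lambda(\nu)}-g(\nu+\eta)\Big]_{\nu=0}.\tag{30}$$

All functions here are taken at $\xi=0$. Equation (29) is a system of $L$ linear equations whose coefficients involve only the eigenvalue $\Lambda$. No Bethe roots appear.

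*Interpretation.*— Formula (21) can be written as

$$\langle J_{\alpha,\beta}\rangle=\frac1L\sum_jv_j\,(\mathbf h_\alpha)_j,\qquad v_j=L\,\frac{\partial E_\beta}{\partial(2\pi I_j)}.\tag{31}$$

This is the quasi-classical form found in [3], with $v_j$ the effective velocity. Equation (15) shows why it is exact in so many models. When half of the chain is evolved with $Q_\alpha$, each particle in that half acquires its own phase, and all other effects stay within a fixed distance of the cut. The finite block at the cut supplies the eigenvector of the defect problem, while the eigenvalue depends only on the phases.

*Thermodynamic limit.*— For states described by root densities, the passage from (2) to (1) is carried out in [9]. It takes (2) as its input, which is now available for all the models above. We do not address the convergence of the root distributions.

*Discussion.*— We proved the exact current formula from the coordinate Bethe Ansatz of the Hamiltonian alone, for arbitrary nesting and density. We also expressed the currents of any chain with a regular $R$-matrix through its ordinary inhomogeneous spectrum. Combined with the determinant theorem of [24], these results give the mean values of all current minors in non-degenerate states of these models.

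The conjecture of [9] is wider than what we proved. It also concerns field theories, and cases where the Bethe equations hold only asymptotically. Our proof of (21) does not cover these, nor singular solutions, charges of infinite range, or wave functions that are not products of the site factors (7). It would be interesting to see whether cutting and gluing also gives the closed two-forms of [8] in nested models.

---

# Supplemental Materials

## I. The action of the higher charges

Here we prove (10). Let $Q$ be a charge of range $r$ that commutes with $H$ and acts on the one-particle part of $W$ as $D_h$. Put $\Delta=(Q-D_h)W$. We show by induction on $n$ that $\Delta$ vanishes on all configurations with $n$ particles. For $n=0,1$ this holds by assumption, so let $n\ge2$.

Suppose that a configuration consists of two non-empty groups $\mathcal C_1$ and $\mathcal C_2$, in this order, with at least $r-1$ empty sites between them. No density touches both groups. A density that touches neither gives zero. A density that touches one group moves its particles without reaching the other. The product form of $W$ and the Leibniz rule therefore give

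$$\Delta(\mathcal C_1\cup\mathcal C_2)=\Delta(\mathcal C_1)W(\mathcal C_2)+W(\mathcal C_1)\Delta(\mathcal C_2).\tag{S1}$$

This vanishes by the induction hypothesis. Hence the $n$-particle part of $\Delta$ is supported on clusters of bounded diameter.

Take the coefficient in $\Delta$ of a basis word of length $n$. It has the momentum $P=\sum_jp(\lambda_j)$, where the sum runs over the letters. Since $H$ commutes with $Q$ and $D_h$, it also solves the Schrödinger equation with $E=\sum_je(\lambda_j)$.

The bounded clusters with momentum $P$ form a finite dimensional space. Suppose that the coefficient does not vanish identically. Then, for an open set of rapidities, $E$ is an eigenvalue of a finite matrix that depends only on $P$, namely the compression of $H$ to this space. But $n\ge2$ and $de/dp$ is not constant, so $E$ can be varied continuously at fixed $P$. This is a contradiction. Therefore $\Delta$ vanishes wherever it is analytic.

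## II. The currents as defects of the inhomogeneous chain

Here we prove (25). We first recall the operators of [6], for arbitrary small inhomogeneities. Write

$$\mathcal L_{a,x}=R_{ax}(\mu,\xi_x),\qquad\mathcal L_{b,x}=R_{bx}(\nu,\xi_x),\qquad M_x=\mathcal L_{a,x}\mathcal L_{b,x},\qquad\Theta_{ab}=-iR_{ab}^{-1}\,\partial_\mu R_{ab},$$

where $R_{ab}=R_{ab}(\mu,\nu)$. The generating functions are

$$\begin{aligned}q(\mu,x)&=-i\,t^{-1}(\mu)\,{\rm Tr}_a[\mathcal L_{a,L}\cdots\partial_\mu\mathcal L_{a,x}\cdots\mathcal L_{a,1}],\\ \Omega(\mu,\nu,x)&=t^{-1}(\nu)\,t^{-1}(\mu)\,{\rm Tr}_{ab}[M_L\cdots M_{x+1}\Theta_{ab}M_x\cdots M_1].\end{aligned}\tag{S2}$$

They are analytic in $\mu$, $\nu$ and $\xi$ near the origin, where $t$ is close to the invertible shift operator.

The $\mu$-derivative of the Yang–Baxter equation $R_{ab}\mathcal L_{a,x}\mathcal L_{b,x}=\mathcal L_{b,x}\mathcal L_{a,x}R_{ab}$ is

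$$-i\big(R_{ab}^{-1}\,\mathcal L_{b,x}\,\partial_\mu\mathcal L_{a,x}\,R_{ab}-\partial_\mu\mathcal L_{a,x}\,\mathcal L_{b,x}\big)=[\Theta_{ab},M_x].$$

Inserting it into the double trace gives the continuity relation of [6], for any $\xi$:

$$t^{-1}(\nu)\,[t(\nu),q(\mu,x)]=\Omega(\mu,\nu,x)-\Omega(\mu,\nu,x-1).\tag{S3}$$

The currents of [6] are the Taylor coefficients at $\xi=0$,

$$J_{\alpha,\beta}(1)=-\partial_\mu^{\alpha-2}\partial_\nu^{\beta-2}\big[t(\nu)\,\partial_\nu\Omega(\mu,\nu,0)\,t^{-1}(\nu)\big]_{\mu=\nu=0}.\tag{S4}$$

Now set $\mu=\xi_x$. Then $\mathcal L_{a,x}$ is the permutation $P_{ax}$, and $\mathcal L_{b,x}=R_{xb}^{-1}(\xi_x,\nu)$. It follows that

$$\Theta_{ab}M_x=P_{ax}\Theta_{xb}\,\mathcal L_{b,x}=i\,P_{ax}\,\partial_{\xi_x}\mathcal L_{b,x}.$$

The double trace in (S2) factorizes, and we find

$$\partial_{\xi_x}t(\nu)=-i\,t(\nu)\,\Omega(\xi_x,\nu,x).\tag{S5}$$

Take the inhomogeneities (24), with $\zeta_x=e^{2\pi ix/n}$. Using (S3) to move every insertion to the position $0$, we get

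$$\partial_st(\nu)=-i\,t(\nu)\sum_{x=1}^n\zeta_x\,\Omega(s\zeta_x,\nu,0)-i\,[t(\nu),K],\qquad K=\sum_{x=1}^n\zeta_x\sum_{x'=1}^xq(s\zeta_x,x').\tag{S6}$$

The operator $K$ does not depend on $\nu$. Define $\mathcal U$ by $\partial_s\mathcal U=iK\mathcal U$ and $\mathcal U(0)=1$. The commutator then cancels:

$$\partial_s\big(\mathcal U^{-1}t(\nu)\,\mathcal U\big)=-i\,\mathcal U^{-1}\,t(\nu)\sum_{x=1}^n\zeta_x\,\Omega(s\zeta_x,\nu,0)\;\mathcal U.\tag{S7}$$

Expand $\Omega$ in its first argument. The sum $\sum_x\zeta_x^{l+1}$ vanishes for $0\le l<n-1$ and equals $n$ for $l=n-1$. Thus the right hand side of (S7) starts at order $s^{n-1}$, and in its leading coefficient we may set $\xi=0$ and $\mathcal U=1$. Integration gives

$$\mathcal U^{-1}t(\nu)\,\mathcal U=t_0(\nu)\big[1-i\varepsilon\,\partial_\mu^{n-1}\Omega_0(\mu,\nu,0)\big|_{\mu=0}\big]+O(s^{n+1}),\tag{S8}$$

where the subscript $0$ refers to the homogeneous chain. Forming $-i(\partial_\nu t)\,t^{-1}$ on both sides and comparing with (S4), we obtain (25).

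## III. The XYZ chain of odd length

Here we prove (29) and (30). Let the $\xi_x$ be small, with $\sum_x\xi_x=0$. The divisibility of $F(u)$ by $\prod_x(u-\xi_x)$ is a system of $L$ quadratic equations for $\Lambda\in\mathcal T$. Its coefficients are analytic and symmetric in $\xi$. At $\xi=0$ its Jacobian is the linear map

$$y\ \mapsto\ y(u)\Lambda(u-\eta)+\Lambda(u)y(u-\eta)\quad{\rm mod}\ u^L.\tag{S9}$$

We first show that this map is invertible for a level that is exactly a doublet.

At $\xi=0$ the system has no solution at infinity. Such a solution would be a nonzero $y\in\mathcal T$ with $y(u)y(u-\eta)=O(u^L)$. For some $l$ it would have $l$ zeros at $0$ and $L-l$ zeros at $-\eta$. But an element of $\mathcal T$ has exactly $L$ zeros per cell, and they sum to $-L\eta/2$ modulo $\mathbb Z+\tau\mathbb Z$. Hence $(L-2l)\eta/2$ would lie in this lattice. Since $L$ is odd, this is impossible for generic $\eta$. By Bézout's theorem the system therefore has exactly $2^L$ solutions for all small $\xi$, counted with multiplicity, and they depend continuously on $\xi$.

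We use the following result of separation of variables [23, Sec. 5]. For odd $L$, generic $\eta$ and generic inhomogeneities, the periodic transfer matrix has $2^{L-1}$ distinct eigenvalue functions, each of them doubly degenerate. A common shift of the $\xi_x$ only shifts $u$, so the condition $\sum_x\xi_x=0$ is no restriction.

These eigenvalues solve the quadratic system, and so do their negatives. At $\xi=0$ the operator $t(0)$ is the shift, so every eigenvalue satisfies $\Lambda(0)^L=1$, while its negative gives $-1$. For small generic $\xi$ we have thus found $2^L$ distinct solutions. They are therefore all the solutions, and each is simple.

Exactly one of them tends to the eigenvalue of our doublet as $\xi\to0$. Hence this eigenvalue is a solution of multiplicity one, which means that (S9) is invertible.

Now take the polygon (24) with $n\ge2$, so that $\sum_x\xi_x=0$. The doublet deforms into a two dimensional invariant subspace on which the spin flips act irreducibly. The transfer matrices act on it as scalars, so every state of the doublet is a limit of eigenvectors, and (26) applies.

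Symmetric functions of the inhomogeneities depend on $s$ only through $\varepsilon$. By the implicit function theorem the eigenvalue is analytic in $\varepsilon$, and we write it as $\Lambda+\varepsilon y+O(\varepsilon^2)$ with $y\in\mathcal T$. The first nonzero power sum is $\sum_x\xi_x^n=ns^n$, which gives $\partial_\varepsilon\phi=g\phi$ at $\varepsilon=0$.

The quotient $F/\phi$ is analytic in $u$ and $\varepsilon$ near the origin. Differentiating $F=\phi\cdot(F/\phi)$, we find

$$\partial_\varepsilon F=gF+O(u^L).\tag{S10}$$

Substituting (28) on the left gives (29), whose solution is unique because (S9) is invertible. Finally, the normalized transfer matrix has the eigenvalue $\Lambda(\nu)/\phi(\nu+\eta)$. The $\varepsilon$-derivative of its logarithm is $y(\nu)/\Lambda(\nu)-g(\nu+\eta)$, and (26) gives (30).
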